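\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A counterexample to the Seymour--Sullivan Rainbow Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We disprove the Rainbow Conjecture of Seymour and Sullivan, a common generalization of the Caccetta--H\"aggkvist Conjecture and Seymour's Second Neighborhood Conjecture.
    We construct oriented graphs of arbitrarily large girth, with three colors on their arcs, in which every vertex reaches fewer vertices by rainbow paths than the sum of its outdegrees in the three colors.
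    Together with a recent theorem of Chang, Feng and Zhao, this shows that the conjecture holds for $k$ colors if and only if $k\le 2$.
\end{abstract}

\section{Introduction}

Let $G$ be a digraph,\footnote{Digraphs are finite and nonempty, and have no loops or parallel arcs. Paths and cycles are directed. The \emph{girth} is the length of a shortest cycle, and a digraph is \emph{oriented} if it has no cycle of length two.} and let $E_1,\dots,E_k$ be sets of arcs of $G$, not necessarily disjoint.
An arc \emph{carries color $c$} if it belongs to $E_c$.
A path or cycle is \emph{rainbow} if we can choose for each of its arcs a color that it carries, with no color chosen twice.
For a vertex $v$, let $d_c^+(v)$ be the number of arcs of $E_c$ leaving $v$, let $D(v)=d_1^+(v)+\dots+d_k^+(v)$, and let $R(v)$ be the set of vertices other than $v$ that can be reached from $v$ by a rainbow path.
The Rainbow Conjecture states that, if there is no rainbow cycle, then some vertex $v$ satisfies
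\[
    |R(v)|\ge D(v).
    \tag{$\ast$}
\]
In other words, at some vertex, the overlaps between the colors should be made up for by vertices further away.

The conjecture is due to Seymour and Sullivan, and appears in Sullivan's 2006 survey~\cite[Section~6]{S06}.
It contains two famous problems, both obtained by letting every arc carry every color.
For $k=2$, this gives Seymour's Second Neighborhood Conjecture.
For general $k$, it says that a digraph of girth greater than $k$ has a vertex $v$ with at least $k\,d^+(v)$ other vertices within distance $k$.
This implies the Caccetta--H\"aggkvist Conjecture~\cite{CH78}, according to which a digraph with $n$ vertices and minimum outdegree at least $n/k$ has a cycle of length at most $k$.
The latter is open already for $k=3$, where Hladk\'y, Kr\'al' and Norin~\cite{HKN17} showed that minimum outdegree $0.3465n$ suffices.
The Rainbow Conjecture should not be confused with Aharoni's conjecture on rainbow cycles in undirected graphs~\cite{ADH19}, which we do not consider here.

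The survey~\cite{S06} reports two cases in which $(\ast)$ holds for any number of colors.
In the first, the colors are Cayley digraphs on a common group, and the conjecture is a form of Kemperman's inequality for product sets~\cite{K56}.
In the second, all colors but one have maximum outdegree at most one.
It is also noted there that the statement becomes false if paths must use the colors in a prescribed order.

Later progress concerned two colors.
Lim~\cite{L20} formulated this case for a pair of binary relations, proved it under a condition generalizing tournaments, and showed that both orders of the two colors are needed.
In 2026, OpenAI~\cite{OAI26} proved the Second Neighborhood Conjecture, which is the case $E_1=E_2$.
Soon afterwards, Chang, Feng and Zhao~\cite{CFZ26} proved Lim's conjecture, and hence the Rainbow Conjecture for $k=2$.
An extension of their theorem to three colors would have settled the triangle case of the Caccetta--H\"aggkvist Conjecture.

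We show that this extension is false, and that the Rainbow Conjecture fails for every $k\ge3$.

\paragraph{Proof overview.}
We place independent sets $V_0,V_1,V_2,\dots$, called \emph{blocks}, around a circle, and let each color join every block to an interval of blocks immediately following it.
The simplest digraphs of this kind are the powers of directed cycles, used by Behzad, Chartrand and Wall~\cite{BCW70} as small regular digraphs of given girth.
If the circle is long, all blocks have the same size, and each color always advances by the same amount, then every vertex satisfies $(\ast)$ with equality.
We let both the sizes and the advances vary, with period five.

Consider three consecutive blocks $V_0,V_1,V_2$.
Let colors $1$ and $2$ both join $V_0$ to $V_1$ and $V_1$ to $V_2$, let color $2$ also join $V_0$ to $V_2$, and let no arc of color $1$ leave $V_2$.
A rainbow path that starts in $V_0$ and uses only these two colors cannot get past $V_2$: it needs color $2$ to leave this block, and it has already spent color $2$ to get there.
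Take $|V_1|=1$ and $|V_2|=2$, and let color $2$ join $V_2$ to a block $V_3$ of size $4$.
Then colors $1$ and $2$ reach only three vertices from $V_0$, although $d_1^++d_2^+=4$ on all of $V_0\cup V_1\cup V_2$.

The third color lets several blocks profit from this gap.
It joins each of $V_0,\dots,V_4$ to all later blocks up to $V_5$, where the next period begins.
From a vertex $v\in V_0\cup V_1\cup V_2$, colors $1$ and $2$ alone do not reach $V_5$.
Every rainbow path from $v$ is therefore stopped at $V_7$ at the latest, and
\[
    |R(v)|=d_3^+(v)+3<d_3^+(v)+4=D(v).
\]

The vertices of $V_3$ and $V_4$ behave differently.
They can enter $V_5$ without using color $3$, which then takes them across one more period.
To compensate, we need $d_1^++d_2^+$ to exceed the size of a whole period on these two blocks.
We achieve this by joining $V_3,V_4,V_5$ in the same way as $V_0,V_1,V_2$, at a larger scale: the sizes $|V_4|=9$ and $|V_5|=20$ are enough.

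\section{Proofs}

The counterexamples can be chosen with nested colors, with large girth, and with any prescribed gap in $(\ast)$.

\begin{theorem}\label{thm:main}
    Let $k\ge3$, $g\ge3$ and $t\ge1$ be integers.
    There exist an oriented graph $G$ of girth at least $g$ and sets $E_1\subseteq\dots\subseteq E_k=E(G)$ such that there is no rainbow cycle and
    \[
        |R(v)|=D(v)-t \qquad\text{for every $v\in V(G)$}.
    \]
    If $k=3$, then moreover $G$ has $36gt$ vertices and $D(v)\le 67t$ for every $v\in V(G)$.
\end{theorem}

We begin by describing rainbow paths in the digraphs that we use.
A \emph{pattern} consists of positive integers $(w_j)_{j\in\mathbb Z}$ and nondecreasing maps $f_1,\dots,f_k\colon\mathbb Z\to\mathbb Z$ such that
\[
    w_{j+5}=w_j,\qquad f_c(j+5)=f_c(j)+5,\qquad f_c(j)\ge j
\]
for all $j$ and $c$.
For $j\le \ell$, we write $w(j,\ell]=w_{j+1}+\dots+w_\ell$, which is zero if $j=\ell$.
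We also let
\[
    F(j)=\max\; f_{c_k}\circ\dots\circ f_{c_1}(j),
\]
where the maximum is over all orderings $c_1,\dots,c_k$ of the colors.
Note that $F(j+5)=F(j)+5$ and that $F(j)\ge f_c(j)$ for every color $c$.

Let $p$ be an integer such that $F(j)<j+5p$ for every $j$.
We define a digraph $G_p$ as follows.
Its vertex set is a disjoint union of $5p$ blocks $V_j$, with indices read modulo $5p$, where $|V_j|=w_j$.
The set $E_c$ consists of all arcs from $V_j$ to $V_\ell$, for all integers $j<\ell\le f_c(j)$, and the arc set of $G_p$ is $E_1\cup\dots\cup E_k$.
There are no loops, since $f_c(j)<j+5p$.

\begin{lemma}\label{lem:reach}
    The digraph $G_p$ has no rainbow cycle.
    Every $v\in V_j$ satisfies $|R(v)|=w(j,F(j)]$, and $d_c^+(v)=w(j,f_c(j)]$ for every color $c$.
\end{lemma}

\begin{proof}
    Fix $v\in V_j$.
    By the choice of $p$, the blocks $V_j,V_{j+1},\dots,V_{F(j)}$ are pairwise distinct.
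    This gives the formula for $d_c^+(v)$.

    Let $v=v_0,v_1,\dots,v_m$ be a walk with $m\ge1$ and $v_{i-1}v_i\in E_{c_i}$ for every $i$, where the colors $c_1,\dots,c_m$ are distinct.
    There are integers $j=j_0<j_1<\dots<j_m$ such that $v_i\in V_{j_i}$ and $j_i\le f_{c_i}(j_{i-1})$.
    Since the maps are nondecreasing, we get
    \[
        j<j_m\le f_{c_m}\circ\dots\circ f_{c_1}(j)\le F(j),
    \]
    where the last inequality holds because applying the unused maps cannot decrease the value.
    Thus $v_m\in V_{j+1}\cup\dots\cup V_{F(j)}$, and in particular $v_m\ne v$.
    It follows that $v$ lies on no rainbow cycle and that $R(v)\subseteq V_{j+1}\cup\dots\cup V_{F(j)}$.

    Conversely, let $u\in V_\ell$ with $j<\ell\le F(j)$.
    Take an ordering $c_1,\dots,c_k$ attaining $F(j)$, and set $a_0=j$ and $a_i=f_{c_i}(a_{i-1})$ for $1\le i\le k$.
    Let $m$ be the index such that $a_{m-1}<\ell\le a_m$.
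    Starting from $v$, for $i=1,\dots,m-1$ in turn, follow an arc of color $c_i$ into $V_{a_i}$ if $a_i>a_{i-1}$, and stay in place otherwise.
    Then follow an arc of color $c_m$ to $u$.
    The result is a rainbow path, so $u\in R(v)$.
\end{proof}

It is now enough to exhibit a suitable pattern.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Suppose first that $k=3$.
    Extend the following values periodically.
    \[
    \begin{array}{c|ccccc}
        j      & 0   & 1 & 2  & 3  & 4  \\ \hline
        w_j    & 20t & t & 2t & 4t & 9t \\
        f_1(j) & 1   & 2 & 2  & 4  & 5  \\
        f_2(j) & 2   & 2 & 3  & 5  & 5  \\
        f_3(j) & 5   & 5 & 5  & 5  & 5
    \end{array}
    \]
    Each $f_c$ is nondecreasing, and $j\le f_1(j)\le f_2(j)\le f_3(j)\le j+5$ for every $j$.
    Hence this is a pattern, and its colors are nested.
    Any five consecutive blocks contain $36t$ vertices in total.

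    To find $F$, we apply the three maps to $j$ in each of the six possible orders.
    In the next table, the column $c_1c_2c_3$ lists the successive values $f_{c_1}(j)$, $f_{c_2}(f_{c_1}(j))$ and $f_{c_3}(f_{c_2}(f_{c_1}(j)))$.
    \[
    \begin{array}{c|c|c|c|c|c|c|c}
        j & 123    & 213    & 132     & 231     & 312   & 321   & F(j) \\ \hline
        0 & 1,2,5  & 2,2,5  & 1,5,7   & 2,5,6   & 5,6,7 & 5,7,7 & 7  \\
        1 & 2,3,5  & 2,2,5  & 2,5,7   & 2,5,6   & 5,6,7 & 5,7,7 & 7  \\
        2 & 2,3,5  & 3,4,5  & 2,5,7   & 3,5,6   & 5,6,7 & 5,7,7 & 7  \\
        3 & 4,5,10 & 5,6,10 & 4,5,7   & 5,10,11 & 5,6,7 & 5,7,7 & 11 \\
        4 & 5,7,10 & 5,6,10 & 5,10,12 & 5,10,11 & 5,6,7 & 5,7,7 & 12
    \end{array}
    \]
    In particular $F(j)\le j+8$ for every $j$, so we may take $p=g$ and $G=G_p$.
    This digraph has $36gt$ vertices.
    Each arc advances by at least one and at most five blocks, while a cycle advances by a positive multiple of $5p$.
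    Therefore $G$ has girth at least $g$, and is oriented.

    By Lemma~\ref{lem:reach}, there is no rainbow cycle, and a vertex $v\in V_j$ has the following parameters.
    \[
    \begin{array}{c|ccc|c|l}
        j & d_1^+(v) & d_2^+(v) & d_3^+(v) & D(v) & \multicolumn{1}{c}{|R(v)|} \\ \hline
        0 & t   & 3t  & 36t & 40t & w(0,7]=39t  \\
        1 & 2t  & 2t  & 35t & 39t & w(1,7]=38t  \\
        2 & 0   & 4t  & 33t & 37t & w(2,7]=36t  \\
        3 & 9t  & 29t & 29t & 67t & w(3,11]=66t \\
        4 & 20t & 20t & 20t & 60t & w(4,12]=59t
    \end{array}
    \]
    By periodicity, every vertex satisfies $|R(v)|=D(v)-t$ and $D(v)\le67t$.

    Now let $k>3$.
    Keep the block sizes and the maps $f_1,f_2,f_3$, and set $f_c(j)=j+5$ for $4\le c\le k$.
    The colors are still nested.
    The translation $j\mapsto j+5$ commutes with all the maps, so $F(j)$ increases by exactly $5(k-3)$.
    In particular $F(j)<j+5k$, and we take $p=\max\{g,k\}$ and $G=G_p$.
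    As above, $G$ has girth at least $g$.
    By Lemma~\ref{lem:reach}, there is no rainbow cycle, and both $D(v)$ and $|R(v)|$ exceed their values in the last table by $36t(k-3)$.
    Their difference is therefore still $t$.
\end{proof}

Combining this with the case of two colors settles the conjecture for every $k$.

\begin{corollary}\label{cor:iff}
    The Rainbow Conjecture holds for $k$ colors if and only if $k\le2$.
    For every $k\ge3$, there are oriented graphs of arbitrarily large girth, with $k$ colors and no rainbow cycle, in which $0<|R(v)|\le\frac{66}{67}D(v)$ for every vertex $v$.
\end{corollary}

\begin{proof}
    For $k\ge3$, take the three-color examples of Theorem~\ref{thm:main} and leave the other colors empty.
    Since $D(v)\le67t$, we have $|R(v)|=D(v)-t\le\frac{66}{67}D(v)$, and $R(v)$ is nonempty because $d_3^+(v)>0$.

    For $k=1$, every vertex satisfies $(\ast)$ with equality.
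    For $k=2$, we use the theorem of Chang, Feng and Zhao~\cite[Theorem~1.3]{CFZ26}.
    It states that if $A$ and $B$ are reflexive relations on a finite nonempty set, and no two distinct elements $u,u'$ satisfy both $(u,u')\in A$ and $(u',u)\in B$, then some element $v$ satisfies
    \[
        |(AB\cup BA)(v)|+1\ge|A(v)|+|B(v)|.
    \]
    Here $AB$ is the composition of $A$ and $B$, and $A(v)=\{u:(v,u)\in A\}$.
    Let $A$ and $B$ be obtained from $E_1$ and $E_2$ by adding all pairs $(u,u)$.
    The hypothesis then says that there is no rainbow cycle.
    Since $(AB\cup BA)(v)=R(v)\cup\{v\}$ and $|A(v)|+|B(v)|=D(v)+2$, the conclusion is $(\ast)$.
\end{proof}

For $k=g=3$ and $t=1$, Theorem~\ref{thm:main} gives an oriented counterexample on $108$ vertices.
Taking $t\ge2$ shows that the conjecture also fails if $v$ is counted as reachable from itself.
Nor does it help to require positive outdegree in every color: for large $p$, replacing each $f_c$ by $f_c+5$ ensures this, and adds $36tk$ to both sides of $(\ast)$.
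The construction does rely on the colors being different, and it leaves the Caccetta--H\"aggkvist Conjecture open.

\paragraph{AI statement.}
The construction and the text were produced by Claude (Anthropic).
The proof uses no computation beyond the three tables above.

\end{document}
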